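# Flat or complete: a short proof of the Barthel–Heard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel and Heard identified the $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence with an Ext group of $L$-complete comodules, and with continuous group cohomology. We give a short proof of both identifications, under a slightly weaker hypothesis. The tensor product that has to be completed is either flat or already complete, and in both cases $K(n)$-localization can be computed directly. The proof uses no auxiliary spectral sequence and no higher derived functor of completion.

## 1. The theorem

Let $E$ be Morava $E$-theory of height $n\ge 1$ at the prime $p$, and let $G$ be the extended Morava stabilizer group. Put
$$R=E_*,\qquad \mathfrak m=(p,u_1,\dots,u_{n-1}),\qquad L=L_{K(n)},\qquad E^\vee_*Z=\pi_*L(E\wedge Z),\qquad \Gamma=E^\vee_*E .$$
Modules are graded, and $\otimes$ means $\otimes_R$. We write $V^\wedge=\lim_k V/\mathfrak m^kV$, and call $V$ *complete* if $V\to V^\wedge$ is an isomorphism. A *pro-free* module is the completion of a free module.

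Call $M$ *admissible* if it is flat, or if $\mathfrak m^kM$ is finitely generated for some $k\ge0$. Finitely generated modules and modules killed by a power of $\mathfrak m$ are admissible. So are pro-free modules, which are flat by Lemma 2 below.

**Theorem.** *Let $Y$ be a spectrum such that $M=E^\vee_*Y$ is admissible. Then $M$ is complete and is naturally an $L$-complete $\Gamma$-comodule. Moreover:*

**(a)** *If $E^\vee_*X$ is pro-free, the $K(n)$-local $E$-Adams spectral sequence with abutment $\pi_{t-s}F(X,LY)$ has*
$$E_2^{s,t}\cong\widehat{\operatorname{Ext}}{}^{s,t}_\Gamma(E^\vee_*X,\,M).$$

**(b)** *For $X=S^0$,*
$$E_2^{s,t}\cong\widehat{\operatorname{Ext}}{}^{s,t}_\Gamma(R,\,M)\cong H^s_c(G,\,M_t).$$

### Previous work

For $M$ finitely generated, pro-free, or killed by a power of $\mathfrak m$, part (a) is the main theorem of Barthel and Heard [BH, Theorem 3.1], and (b) is their Theorem 4.3. Theirs is the only proof of (a) in this generality that I know.

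Earlier cases of the group-cohomology description are due to Hopkins–Mahowald–Sadofsky [HMS, Proposition 7.4] and Devinatz–Hopkins [DH, Theorem 2 and Proposition 6.7]. Special cases of the Künneth formula are proved with Moore spectra and Mittag-Leffler arguments in [GHMR, §2] and [BBGS, §2]. Mor [Mo] and Li–Zhang [LZ] approach the group-cohomology description through pro-étale and profinite descent.

### What is new

The contribution is the proof; the weaker hypothesis is a by-product. The difficulty in the theorem is the Künneth formula for $E^\vee_*(E^{\wedge s}\wedge Y)$. Barthel and Heard obtain it by showing that the higher derived functors $L_i$ of completion vanish on each successive tensor product. We localize the two factors first, for all $s$ at once. Their smash product over $E$ is then either flat or *already local*, so there is no vanishing theorem to prove.

| In [BH] | Here |
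|---|---|
| Vanishing of $L_i$ by dimension shifting (Lemma 1.21) | Not needed |
| Künneth and derived-completion spectral sequences (Proposition 1.22) | A surjective tower and a geometric series (Lemma 1) |
| Induction on $s$, with a second case analysis (Corollary 1.24) | One associativity square (Corollary 4) |
| Universal coefficient spectral sequence (Proposition 1.14) | Maps out of a free module |
| Comparison of two completed tensor products, with a third case analysis (Lemmas 4.1, 4.2) | Part of the Künneth formula |

The two lemmas below are standard in themselves. For Lemma 1 compare [HS, §8] and [BF, Corollary 3.14]. For Lemma 2 compare [Ba, §1], [St], and Lemmas 4.1–4.2 of [BH], which are used there only for (b). Our observation is that these two elementary facts replace all of the derived-completion analysis. We prove both directly. The passage from a Künneth formula to Ext is Adams's classical argument [Ad, III.15]. We write it out, including the identification of the differentials.

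## 2. Definitions and background

**Comodules.** Let $L_0$ be the zeroth left derived functor of completion. It is the reflection onto the $L$-complete modules, which form a symmetric monoidal category under $V\boxtimes V'=L_0(V\otimes V')$. One has
$$L_0V=V^\wedge\quad\text{if $V$ is flat or complete}. \tag{1}$$
For these facts see [HS, A.2, A.6, A.7]. The functor $E^\vee_*$ takes $L$-complete values [HS, Proposition 8.4].

The pair $(R,\Gamma)$ is an $L$-complete Hopf algebroid [Ba], with counit $\epsilon$ and coproduct $\Delta$. Its comodules are the coalgebras for the comonad $\Gamma\boxtimes-$. Here the tensor product uses the right unit, and the result is a module through the left unit. The two structures give the same completions because $\mathfrak m\Gamma=\Gamma\mathfrak m$.

By definition, $\widehat{\operatorname{Ext}}{}^{s,t}_\Gamma(A,M)$ is computed by taking comodule maps of degree $t$ from $A$ into a relative injective resolution of $M$. We use the cobar resolution $\Gamma^{\boxtimes(\bullet+1)}\boxtimes M$.

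**The spectral sequence.** Put $I^s=L(E^{\wedge(s+1)}\wedge Y)$. For $0\le i\le s+1$, let $d^i\colon I^s\to I^{s+1}$ insert the unit of $E$ in position $i$. Then $E_2^{*,t}$ is the cohomology of $\pi_tF(X,I^\bullet)$, with differential $\sum(-1)^id^i$ [DH, Appendix A].

**$E$-modules.** We use that $E$ is an $E_\infty$-ring, and that $E_*E$ is flat by Landweber exactness. If $P,N$ are $E$-modules and $\pi_*P$ is flat, then
$$\pi_*P\otimes\pi_*N\xrightarrow{\ \cong\ }\pi_*(P\wedge_EN), \tag{2}$$
because both sides are homology theories in $N$ and they agree on $E$. In particular, $E_*(E^{\wedge s})$ is flat for every $s\geq 0$.

Write $x_1,\dots,x_n$ for $p,u_1,\dots,u_{n-1}$. We use the standard formula for the localization of an $E$-module ([Ho2, §2]; see also [GM] and [HS, Proposition 7.10]):
$$LW\simeq\operatorname*{holim}_k\ W\wedge_EE/x_1^k\wedge_E\cdots\wedge_EE/x_n^k. \tag{3}$$

## 3. The Künneth formula

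**Lemma 1.** *Let $W$ be an $E$-module such that $V=\pi_*W$ is flat or complete. Then the map $V\to\pi_*LW$ identifies $\pi_*LW$ with $V^\wedge$.*

*Proof.* Suppose $V$ is flat. By (2), the homotopy groups of the tower in (3) are $V/(x_1^k,\dots,x_n^k)V$. The transition maps are surjective, so the Milnor sequence gives $\pi_*LW=V^\wedge$.

Suppose $V$ is complete, and let $x$ be one of the $x_i$. The fibre of $W\to\operatorname{holim}_kW/x^k$ is $\operatorname{holim}(W\xleftarrow{x}W\xleftarrow{x}\cdots)$. This is the fibre of a self-map of $\prod_{j\ge0}W$ that acts on homotopy by
$$(v_j)\longmapsto(v_j-xv_{j+1}).$$
Since $V$ is complete, this map has the inverse $(v_j)\mapsto\big(\sum_{r\ge0}x^rv_{j+r}\big)$. Hence $W\simeq\operatorname{holim}_kW/x^k$. The limit in (3) can be taken one variable at a time, so $W\simeq LW$. ∎

**Lemma 2.** *Let $Q$ be a flat $R$-module. Then $Q^\wedge$ is flat, and for every admissible $M$ the module $Q^\wedge\otimes M$ is flat or complete.*

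*Proof.* Let $0\to A\to B\to C\to0$ be an exact sequence of finitely generated modules. Tensor the exact sequences
$$0\to A/(A\cap\mathfrak m^jB)\to B/\mathfrak m^jB\to C/\mathfrak m^jC\to0$$
with $Q$ and take the limit over $j$. The result is exact, since the transition maps are surjective. By Artin–Rees its first term is $(Q\otimes A)^\wedge$. Thus $B\mapsto(Q\otimes B)^\wedge$ is exact on finitely generated modules.

The natural map $Q^\wedge\otimes B\to(Q\otimes B)^\wedge$ is an isomorphism for finite free $B$. By taking a finite presentation, it is an isomorphism for all finitely generated $B$. Hence $Q^\wedge$ is flat, and $Q^\wedge\otimes B$ is complete for such $B$.

Now put $V=Q^\wedge\otimes M$. If $M$ is flat, so is $V$. If $\mathfrak m^kM$ is finitely generated, then the open submodule $\mathfrak m^kV\cong Q^\wedge\otimes\mathfrak m^kM$ is complete, so $V$ is complete. ∎

**Proposition 3.** *Suppose $E_*Z$ is flat and $E^\vee_*Y$ is admissible. Then $E^\vee_*Z$ is flat, and the cross product induces an isomorphism*
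$$E^\vee_*Z\boxtimes E^\vee_*Y=(E^\vee_*Z\otimes E^\vee_*Y)^\wedge\xrightarrow{\ \cong\ }E^\vee_*(Z\wedge Y).$$

*Proof.* By Lemma 1, $E^\vee_*Z=(E_*Z)^\wedge$, and this is flat by Lemma 2. Put
$$W=L(E\wedge Z)\wedge_EL(E\wedge Y).$$
Since $\wedge_E$ preserves $K(n)$-equivalences, $LW\simeq L(E\wedge Z\wedge Y)$. By (2), $\pi_*W=E^\vee_*Z\otimes E^\vee_*Y$, which is flat or complete by Lemma 2. Apply Lemma 1 and (1). ∎

**Corollary 4.** *Suppose $E^\vee_*Y$ is admissible, and put $Y_s=E^{\wedge s}\wedge Y$. For all $s\ge0$, the module $E^\vee_*Y_s$ is complete, and the cross product $E^\vee_*E\boxtimes E^\vee_*Y_s\to E^\vee_*Y_{s+1}$ is an isomorphism.*

*Proof.* Proposition 3 with $Z=E^{\wedge s}$ gives completeness. It also shows that $E^\vee_*(E^{\wedge s})$ is flat, hence admissible. So it applies to the top map and both vertical maps in the commutative square
$$
\begin{array}{ccc}
E^\vee_*E\boxtimes E^\vee_*(E^{\wedge s})\boxtimes E^\vee_*Y&\longrightarrow&E^\vee_*(E^{\wedge(s+1)})\boxtimes E^\vee_*Y\\
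\downarrow&&\downarrow\\
E^\vee_*E\boxtimes E^\vee_*Y_s&\longrightarrow&E^\vee_*Y_{s+1}.
\end{array}
$$
Therefore the bottom map is an isomorphism too. ∎

## 4. Proof of (a)

**The Adams resolution realizes the cobar resolution.** Work in the homotopy category of $E$-modules of the form $W=L(E\wedge Z)$. Put $TW=L(E\wedge W)$, with $E$ acting on the new factor. This is a comonad. Its counit $e\colon TW\to W$ is the action, and its coproduct $\delta\colon TW\to T^2W$ inserts the unit between $E$ and $W$.

Regard $w\in\pi_*W$ as an $E$-module map $\Sigma^{|w|}E\to W$. Since $\Gamma=\pi_*TE$, there is a natural map
$$\kappa_W\colon\Gamma\boxtimes\pi_*W\to\pi_*TW,\qquad\gamma\otimes w\mapsto(Tw)_*\gamma .$$
It satisfies
$$e_*\kappa_W=\epsilon\boxtimes1,\qquad\delta_*\kappa_W=\kappa_{TW}\,(1\boxtimes\kappa_W)\,(\Delta\boxtimes1). \tag{4}$$
For $W=E$ these are the definitions of $\epsilon$ and $\Delta$. By naturality they hold on every $\gamma\otimes w$, and hence everywhere by the universal property of $L_0$.

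Let $N=L(E\wedge Y)$, so that $I^s=T^sN$. Up to transposing the first two copies of $E$ in source and target, $\kappa_{I^s}$ is the cross product of Corollary 4. It is therefore an isomorphism for every $s\ge0$.

Let $\rho\colon N\to TN$ insert the unit just before $Y$. The usual coaction on $M=\pi_*N$ is $\psi=\kappa_N^{-1}\rho_*$. It is counital and coassociative by (4) and the identities $e\rho=1$ and $\delta\rho=(T\rho)\rho$.

The same construction makes $E^\vee_*X$ and $E^\vee_*I^s$ comodules, naturally for maps of spectra. By (4), $\kappa_{I^s}$ identifies $E^\vee_*I^s=\pi_*TI^s$ with the extended comodule $\Gamma\boxtimes\pi_*I^s$. Iterating $\kappa$ gives isomorphisms of comodules
$$\Gamma^{\boxtimes(s+1)}\boxtimes M\cong\pi_*T^{s+1}N=E^\vee_*I^s .$$

The map $E^\vee_*(d^i)$ is induced by $T^i\delta$ for $i\le s$, and by $T^{s+1}\rho$ for $i=s+1$. By (4) and naturality of $\kappa$, these correspond respectively to $\Delta$ on the $i$-th copy of $\Gamma$ (counting from $0$) and to $\psi$ on $M$. Thus $E^\vee_*I^\bullet$ is the cobar resolution of $M$.

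**Mapping in $X$.** Since $E^\vee_*X$ is pro-free, there is a wedge $P$ of suspensions of $E$ and an $E$-module map $P\to L(E\wedge X)$ exhibiting $E^\vee_*X$ as $(\pi_*P)^\wedge$. By Lemma 1, $LP\simeq L(E\wedge X)$. Each $I^s$ is a local $E$-module with complete homotopy, so
$$
\begin{aligned}
\pi_*F(X,I^s)&\cong\pi_*F_E(L(E\wedge X),I^s)\cong\pi_*F_E(P,I^s)\\
&\cong\operatorname{Hom}_R(\pi_*P,\pi_*I^s)\cong\operatorname{Hom}_R(E^\vee_*X,\pi_*I^s)\\
&\cong\operatorname{Hom}_\Gamma(E^\vee_*X,E^\vee_*I^s).
\end{aligned}
$$
The last step is the universal property of an extended comodule.

The first four isomorphisms send $f$ to $e_*\circ E^\vee_*f$. Since $E^\vee_*f$ is a comodule map, the whole composite is $f\mapsto E^\vee_*f$. It therefore commutes with every $d^i$. Taking cohomology proves (a). ∎

## 5. Proof of (b)

The group $G$ acts on $E$ by ring maps. Write $\mu$ for any iterated multiplication of $E$. As in [BH], we use Morava's description of the cooperations [DH, Ho1]: the map
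$$\Gamma\to\operatorname{Map}^c(G,R),\qquad\gamma\mapsto\big(g\mapsto\gamma(g):=\mu_*(g\wedge1)_*\gamma\big),$$
is an isomorphism onto the continuous functions. It is $R$-linear for the right unit. Equivalently, $\Gamma=(D\otimes_{\mathbb Z}R)^\wedge$, where $D$ is the group of locally constant functions $G\to\mathbb Z$.

In this section, let $E$ act on $I^s$ through its last copy, and let $R$ act on every copy of $\Gamma$ through the right unit. Proposition 3 and the completeness of $M$ give
$$
\begin{aligned}
\pi_*I^s&\cong(\Gamma^{\otimes s}\otimes M)^\wedge\cong(D^{\otimes_{\mathbb Z}s}\otimes_{\mathbb Z}M)^\wedge\\
&=\lim_k\operatorname{Map}^c(G^s,M/\mathfrak m^kM)=\operatorname{Map}^c(G^s,M).
\end{aligned}\tag{5}
$$

For $z\in\pi_*I^s$, define a function $\Phi z\colon G^{s+1}\to M$ by
$$\Phi z(g_0,\dots,g_s)=\big(\mu(g_0\wedge\cdots\wedge g_s)\wedge1_Y\big)_*z .$$
Because $G$ acts by ring maps, $\Phi z$ is $G$-equivariant, and $\Phi(d^iz)$ is obtained from $\Phi z$ by omitting $g_i$.

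The isomorphism (5) is $z\mapsto\Phi z(-,\dots,-,1)$. Indeed, after evaluation at $(g_0,\dots,g_{s-1})$, both are $R$-linear maps into the complete module $M$ that send $\gamma_0\otimes\cdots\otimes\gamma_{s-1}\otimes m$ to $\gamma_0(g_0)\cdots\gamma_{s-1}(g_{s-1})\,m$.

Taking $s=1$ and $z=d^1m$ shows that $g\mapsto gm$ is continuous. Since $G$ preserves each $\mathfrak m^kM$, its action on $M$ is jointly continuous. Equivariant functions $f\colon G^{s+1}\to M$ correspond bijectively to their restrictions to $g_s=1$, by
$$f(g_0,\dots,g_s)=g_s\,f(g_s^{-1}g_0,\dots,g_s^{-1}g_{s-1},1),$$
and this formula shows that $f$ is continuous exactly when its restriction is.

By (5), $\Phi$ is therefore an isomorphism from $\pi_*I^\bullet$ onto the complex of homogeneous continuous cochains of $G$ with values in $M$. Together with (a), this proves (b). ∎
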